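\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Nbd}{\operatorname{Nbd}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}

\numberwithin{equation}{section}

\begin{document}

\title[Genus two Goeritz groups of $L(p,1)$]{A short computation of the genus two Goeritz groups of $L(p,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Cho's presentations of the genus-$2$ Goeritz groups of the lens spaces $L(p,1)$, $p\geq 2$.
The main step, surgery on primitive disks, is done for all $p$ at once by reading a single word on a torus with two marked points.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{Goeritz group} of a Heegaard splitting consists of the orientation-preserving homeomorphisms of the manifold that take each handlebody to itself, up to isotopy through such maps.
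For the genus-$2$ splitting of the $3$-sphere, generators were found by Goeritz \cite{Ge} and Scharlemann \cite{Sc}, and a presentation by Akbas \cite{Ak} and Cho \cite{C1}.
Cho \cite{C2} then found presentations for the lens spaces $L(p,1)$, and Cho and Koda \cite{CK1, CK2} treated the remaining lens spaces.
Doleshal and Rathbun \cite{DR} have recently used the presentations for $L(p,1)$ to describe the action on the homology of the Heegaard surface.

This paper gives a shorter proof of the main theorem of \cite{C2}, stated here as Theorem \ref{thm:presentation}.
We keep Cho's plan, which is to let the group act on a tree of primitive disks.
Its hard step is to show that surgery on a primitive disk $E$ along another primitive disk $D$ produces a primitive disk.
In \cite{C2} one first chooses a dual disk of $E$ minimizing an intersection number, then builds a sequence of $p+1$ disks by repeated surgery, and finally excludes the possible stopping points of the sequence.
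The shells of \cite{CK1} generalize this sequence.

We instead choose a meridian system of the other handlebody \emph{to fit an outermost arc of $\partial D$}.
The arc then reads $x^my^n$ with $m+n=p-1$, while $\partial D$ cannot contain $x^2y^2$.
Hence $m\leq 1$ or $n\leq 1$, and this is the surgery theorem.
The same reading classifies the primitive disks disjoint from $E$.
We need neither the Osborne--Zieschang description of primitive elements, nor Gordon's theorem on primitive curves, nor the contractibility criterion of \cite{C1}.
The stabilizer of a disk is recognized as $\Z/2\times\Gamma_0(2)/\{\pm1\}$, without a second tree of disks, and the finite stabilizers are found by counting.

Several ingredients come from earlier work.
Lemma \ref{lem:words} is a form of the non-primitivity criteria in \cite[Section 2]{C2} and \cite[Section 3.1]{CK1}, proved here by the wave argument that goes back to Whitehead \cite{Wh}.
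The statements of Lemma \ref{lem:unique}, Theorems \ref{thm:triples} and \ref{thm:tree}, and the surgery part of Theorem \ref{thm:key} are in \cite{C2}, as are the isomorphism types of the stabilizers.
The torus with two marked points and the extension argument of Lemma \ref{lem:extension} are familiar from $(1,1)$-decompositions; see Koda and Tanaka \cite{KT}.
All of these statements are proved below.

Throughout, $(V,W;\Sigma)$ is a genus-$2$ splitting of $L=L(p,1)$, $p\geq2$, and $\G$ is its Goeritz group.
As usual we identify $\G$ with the group of mapping classes of $\Sigma$ that extend over both $V$ and $W$.
We use basic facts on surfaces from \cite{FM}, the theory of amalgams from \cite{Se}, and three classical results.
\begin{enumerate}
\item[(a)] The splitting is a stabilization of a genus-$1$ splitting \cite{BO}.
\item[(b)] There is an orientation-preserving homeomorphism $L(p,q)\to L(p,q')$ if and only if $q'\equiv q^{\pm1}\pmod p$ \cite{Re, Br}.
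\item[(c)] For any hyperbolic metric on $\Sigma$, the hyperelliptic involution $\alpha$ is an isometry that preserves every simple closed geodesic and exchanges the two sides of every nonseparating one \cite{HS}.
\end{enumerate}
In particular $\alpha$ is a central element of $\G$, and it acts as $-1$ on $H_1(\Sigma)$.

We fix a hyperbolic metric on $\Sigma$.
A \emph{disk} in $V$ or $W$ means an essential disk, taken up to isotopy and represented with geodesic boundary.
Thus boundaries of disks form no bigons, and we may assume that two disks in the same handlebody meet only in arcs.
We write $i(D,E)$ for the geometric intersection number of $\partial D$ and $\partial E$.

\section{Two forbidden words}
\label{sec:words}

Let $\{X,Y\}$ be a \emph{complete meridian system} of $W$, that is, two disjoint disks cutting $W$ into a ball.
Choose co-orientations of $X$ and $Y$.
The successive crossings of an oriented curve with $\partial X$ and $\partial Y$ spell a cyclic word in $x^{\pm1}$ and $y^{\pm1}$.
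We never perform cancellations in this word.

\begin{lemma}
\label{lem:words}
Let $l$ be a simple closed geodesic that does not cross the boundary of some disk $Z$ in $W$.
Then the word of $l$ contains neither $yxy^{-1}$ nor $x^2y^2$.
\end{lemma}

\begin{proof}
Cut $\Sigma$ along $\partial X\cup\partial Y$ to get a sphere $S$ with boundary circles $X_\pm$, $Y_\pm$.
Label them so that at a letter $x$ the curve leaves $S$ through $X_-$ and returns through $X_+$, and likewise for $y$.
The involution $\alpha$ permutes the arcs of $l$ in $S$ and exchanges the subscripts $+$ and $-$.

A subword $yxy^{-1}$ gives arcs $Y_+X_-$ and $X_+Y_+$, and $\alpha$ gives arcs $Y_-X_+$ and $X_-Y_-$.
A subword $x^2y^2$ gives arcs $X_+X_-$, $X_+Y_-$ and $Y_+Y_-$, and $\alpha$ gives an arc $X_-Y_+$.
In both cases four disjoint arcs of $l$ join the four boundary circles in a cycle.
They cut $S$ into two octagons, each of which meets each boundary circle in one interval.

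If $\partial Z=l$, push $Z$ slightly off $l$.
Being essential, $\partial Z$ does not lie in an octagon, so $Z$ meets $X\cup Y$.
An outermost arc of $Z\cap(X\cup Y)$ in $Z$ cuts off a subarc of $\partial Z$ in $S$ with both ends on one boundary circle.
This subarc lies in an octagon and has both ends on the same side of it.
It therefore forms a bigon with $\partial X$ or $\partial Y$, a contradiction.
\end{proof}

\section{Primitive disks}
\label{sec:disks}

A disk $E$ in $V$ is \emph{primitive} if some disk in $W$, called a \emph{dual disk} of $E$, meets $\partial E$ transversely in one point.
Primitive disks are nonseparating, and they exist by (a).
Two or three distinct, pairwise disjoint primitive disks form a \emph{primitive pair} or a \emph{primitive triple}.

Fix a primitive disk $E$.
Then $V_E=\cl(V-\Nbd(E))$ and $W_E=W\cup\Nbd(E)$ are solid tori; let $T=T_E$ be their common boundary, oriented as $\partial V_E$.
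The handlebody $W$ is the exterior in $W_E$ of the cocore $t$ of the $2$-handle $\Nbd(E)$.
Mark the endpoints $u,v$ of $t$.
Shrinking the two copies of $E$ in $T$ to these points, we identify
\[
\Sigma-\partial E=T-\{u,v\}.
\]
Under this identification $\alpha$ acts on $T$ and exchanges $u$ and $v$.

A dual disk shows that $t$ is boundary parallel in $W_E$.
So $W_E$ has a meridian disk $E^*\subset W$ that misses $\partial E$ and cuts $W_E$ into a ball $B$ in which $t$ is unknotted.
We regard $(B,t)$ as the cone on $(\partial B,\{u,v\})$.
Put $\lambda=\partial E^*$, and let $A$ be the annulus obtained by cutting $T$ along $\lambda$.

The standard genus-$1$ diagram of $L(p,1)$ is the \emph{grid}
\[
\mathbb R^2/\Lambda,\qquad \Lambda=\{(r,s)\in\Z^2 : r+s\equiv0 \pmod p\}.
\]
The horizontal lines through $\Z^2$ project to one meridian, and the vertical ones to the other.
They cut the torus into squares $Q_j$, $j\in\Z/p$, and a step to the right or a step up leads from $Q_j$ to $Q_{j+1}$.
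Orient $L$ by this diagram.
Let $\mu\subset T$ be any meridian of $V_E$ that crosses $\lambda$ exactly $p$ times.
By (b) the diagram $(T,\lambda,\mu)$ has $q\equiv1$, so an orientation-preserving homeomorphism carries it to the grid, with $\lambda$ horizontal.
In particular:
\begin{equation}
\label{eq:order}
\text{$\mu$ runs through its $p$ arcs in $A$ in their cyclic order around $A$.}
\end{equation}
We call such a $\mu$ \emph{good} if $u$ and $v$ lie in the interiors of consecutive squares $Q_j$, $Q_{j+1}$.
Good curves exist, since an isotopy of $A$ can move $u$ and $v$ into any chosen squares.

\begin{lemma}
\label{lem:dual}
Let $k$ be a core circle of $A$ through $u$ and $v$, and let $k_X$, $k_Y$ be the two arcs into which these points divide it.
Then $E$ has dual disks $X$, $Y$ whose boundaries, seen in $A$, are isotopic to $k_X$, $k_Y$ relative to $\{u,v\}$.
Both $\{X,Y\}$ and $\{X,E^*\}$ are complete meridian systems of $W$.

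Suppose that a subarc $b$ of a simple closed geodesic is properly embedded in $A-\{u,v\}$ and crosses $k_X$ at most once.
Then $b$ crosses $\partial X$ as often as it crosses $k_X$, and with the same sign.
The same holds for $Y$.
\end{lemma}

\begin{proof}
The cone on $k$ is a meridian disk of $W_E$ containing $t$.
The arc $t$ divides it into two halves, and these meet $W$ in the required disks $X$ and $Y$.
Cutting $W$ along $X\cup Y$ amounts to cutting $W_E$ along the cone.
Cutting $W$ along $X\cup E^*$ amounts to removing from $B$ a neighborhood of one half of the cone.
Each operation leaves a ball.

Making $\partial X$ geodesic moves $k_X$ by an isotopy of $A$ fixing $u$ and $v$, so the algebraic intersection number with $b$ is unchanged.
Afterwards the two arcs form no bigon.
Since one ends at the marked points and the other on $\partial A$, they are then in minimal position.
\end{proof}

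If $\mu$ is good, we can choose $k$ so that $k_X$ crosses $\mu$ once.
Thus \emph{a good curve bounds a primitive disk in $V$}.

\begin{lemma}
\label{lem:monotone}
Let $l$ be as in Lemma \ref{lem:words}.
Let $c\subset T$ be either $l$ itself, if $l$ misses $\partial E$, or the loop formed by an arc of $l-\partial E$ with both ends at $u$.
Then all crossings of $c$ with $\lambda$ have the same sign.
\end{lemma}

\begin{proof}
Otherwise each boundary circle of $A$ carries both ends of some arc of $c$.
These two arcs cut off disjoint closed disks from $A$.
Each disk contains a marked point, since $l$ and $\lambda$ form no bigon.
So one of the disks contains $v$ but not $u$, and the arc $b$ cutting it off is a subarc of $l$.
Choose $k$ so that $k_X$ crosses $b$ once.
With respect to $\{X,E^*\}$, suitably co-oriented, the arc $b$ together with its endpoints reads $yxy^{-1}$.
This contradicts Lemma \ref{lem:words}.
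\end{proof}

\begin{lemma}
\label{lem:unique}
The only nonseparating disk in $W$ that misses $\partial E$ is $E^*$.
\end{lemma}

\begin{proof}
Let $Z$ be such a disk.
Boundaries of disks in $W$ have algebraic intersection number zero.
Hence $\partial Z$ does not cross $\lambda$, by Lemma \ref{lem:monotone}, and it does not separate $u$ from $v$ in $A$, by Lemma \ref{lem:dual}.
As $\partial Z$ is nonseparating in $\Sigma$, it is parallel to $\lambda$.
\end{proof}

Now let $D\neq E$ be a nonseparating disk in $V$.
We associate with it a meridian $c$ of $V_E$.

If $D$ misses $E$, put $c=\partial D$.
This curve is essential in $T$, since otherwise it would be separating or parallel to $\partial E$ in $\Sigma$.

If $D$ meets $E$, an outermost arc of $D\cap E$ in $D$ cuts off a subdisk of $D$.
This subdisk meets $\Sigma$ in an arc whose ends lie on the same side of $\partial E$, say at $u$.
The arc closes up to a loop $c\subset T$ bounding a disk in $V_E$.
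The loop $\alpha(c)$ is formed by another arc of $\partial D$, so it passes through $v$ and misses $c$.
Suppose that $c$ bounded a disk in $T$.
If this disk did not contain $v$, it would be a bigon between $\partial D$ and $\partial E$.
If it did, it would contain such a bigon bounded by $\alpha(c)$.
So $c$ is again a meridian.

In the second case, pushing $c$ off itself to either side gives two curves in $T-\{u,v\}$.
They bound disks in $V$, the \emph{disks from surgery on $E$ along $D$}.
These two disks are disjoint from each other and from $E$.
Each is made of the outermost subdisk and a part of $E$, so its intersection number with $D$ is less than $i(D,E)$.

\begin{theorem}
\label{thm:key}
Let $D$ and $E$ be distinct primitive disks in $V$.
If $D$ misses $E$, then $\partial D$ is good.
If $D$ meets $E$, then one of the two disks from surgery on $E$ along $D$ is bounded by a good curve, and so is primitive.
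\end{theorem}

\begin{proof}
The geodesic $\partial D$ misses the disk $D^*$ of $W$, so Lemmas \ref{lem:words} and \ref{lem:monotone} apply to it.
Hence the meridian $c$ crosses $\lambda$ exactly $p$ times, and it meets $A$ in $p$ spanning arcs, all running in the same direction.
Choose a core circle $k$ through $u$ and $v$ that crosses each of these arcs once.
Take the system $\{X,Y\}$ of Lemma \ref{lem:dual}, co-oriented in the direction of the arcs.
Let $m$ and $n$ be the numbers of arcs crossing the interiors of $k_X$ and $k_Y$.
By \eqref{eq:order}, after exchanging $X$ and $Y$ if necessary, the curve $\partial D$ reads $x^my^n$ along these $m+n$ arcs.
Lemma \ref{lem:words} gives
\[
\min(m,n)\leq1.
\]

If $D$ misses $E$, then $m+n=p$ and $x^my^n$ is the whole word of $\partial D$.
As $D$ has a dual disk, $[\partial D]$ is not divisible by $p$ in $H_1(W)$.
So $\min(m,n)=1$, which says that $\partial D$ is good.

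If $D$ meets $E$, then one arc passes through $u$, and $m+n=p-1$.
The two push-offs of $c$ cross $(k_X,k_Y)$ in $(m+1,n)$ and $(m,n+1)$ points.
One of these four numbers is $1$, and the corresponding push-off is good.
\end{proof}

\begin{theorem}
\label{thm:triples}
If $p\neq3$, there is no primitive triple.
If $p=3$, each primitive pair lies in exactly one primitive triple.
\end{theorem}

\begin{proof}
Let $\{D,E\}$ be a primitive pair.
In the grid $(T,\lambda,\partial D)$ we may assume that $u\in Q_0$ and $v\in Q_1$.
A disk $F$ completes a primitive triple exactly when $\partial F$ is a good curve that misses $\partial D$ and is not isotopic to it in $\Sigma$.
Such a curve is a core of the annulus $T-\partial D$, and so runs once through each square from bottom to top.
Its isotopy class is determined by the side on which it passes each marked point, and the two sides differ because $F\neq D$.
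This leaves two candidates.
They cross the segment running rightwards from $u$ to $v$ in $0$ and $2$ points respectively, whereas a candidate is good exactly when this number is $1$ or $p-1$.
So the first is never good, and the second is good if and only if $p=3$.
\end{proof}

\section{The tree of primitive disks}
\label{sec:tree}

By a \emph{block} we mean a primitive pair if $p\neq3$, and a primitive triple if $p=3$.
Each primitive pair lies in exactly one block.
Let $\mathcal T$ be the bipartite graph whose vertices are the primitive disks and the blocks, with each block joined to its members.

\begin{lemma}
\label{lem:descent}
Let $D$ and $E$ be primitive disks that meet.
The pair of disks from surgery on $E$ along $D$ does not depend on the outermost subdisk.
It contains every disk $F$ such that $\{E,F\}$ is a primitive pair and $i(D,F)\leq i(D,E)$.
\end{lemma}

\begin{proof}
Let $c,c'\subset T$ be the loops given by two outermost subdisks.
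Applying $\alpha$ to $c'$ does not change the isotopy classes of its push-offs, so we may assume that $c$ and $c'$ pass through different marked points.
Then they are disjoint and cut $T$ into two annuli.
The cores of these annuli are the push-offs of both $c$ and $c'$.

Next take an outermost arc of $D\cap(E\cup F)$ in $D$.
If it lies in $E$, then the meridian $\partial F$ misses the resulting loop $c$.
It is therefore a core of the annulus $T-c$, which has just one marked point, and so it is one of the push-offs of $c$.
If the arc lay in $F$, the same argument would show that $E$ comes from surgery on $F$ along $D$.
This would give $i(D,E)<i(D,F)$, contrary to assumption.
\end{proof}

\begin{theorem}
\label{thm:tree}
The graph $\mathcal T$ is a tree.
\end{theorem}

\begin{proof}
Theorem \ref{thm:key} and induction on $i(D,E)$ show that $\mathcal T$ is connected.
Suppose that an embedded cycle passes through the disks $E_1,\dots,E_n$ in this cyclic order.
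Then $n\geq3$, since a pair lies in only one block.
Choose $r$ maximizing $i(E_1,E_r)$.
If the maximum is zero, then $\{E_1,E_2,E_3\}$ is a primitive triple.
If it is positive, then by Lemma \ref{lem:descent} the neighbors $E_{r-1}$ and $E_{r+1}$ are the two disks from surgery on $E_r$ along $E_1$, so $\{E_{r-1},E_r,E_{r+1}\}$ is a primitive triple.
In either case $p=3$, and two consecutive blocks of the cycle both equal this triple, a contradiction.
\end{proof}

The simplicial complex spanned by the primitive disks is $\mathcal T$ up to subdivision if $p\neq3$, and deformation retracts to $\mathcal T$ if $p=3$.
So we have also recovered its contractibility \cite[Theorem 4.2]{C2}.

\section{Presentations of the Goeritz groups}
\label{sec:presentations}

Write $\G_E$ and $\G_\Delta$ for the stabilizers of a primitive disk $E$ and of a block $\Delta$.

\begin{lemma}
\label{lem:extension}
Let $E$ and $F$ be primitive disks.
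Suppose that an orientation-preserving homeomorphism $T_E\to T_F$ takes marked points to marked points, $\partial E^*$ to $\partial F^*$, and a meridian of $V_E$ to a meridian of $V_F$.
Then it is induced by an element of $\G$ taking $E$ to $F$.
Consequently $\G$ acts transitively on ordered primitive pairs.
\end{lemma}

\begin{proof}
Extend the map over $V_E$, then over $E^*$, and then over the ball $B$ by coning.
The extension takes $V_E\cup t$ to the corresponding set for $F$.
Since $V$ is a regular neighborhood of both sets, an isotopy supported near $t$ makes the extension preserve $V$ and take $E$ to $F$.

For any ordered primitive pair $(E,D)$, Theorem \ref{thm:key} identifies $(T_E,\partial E^*,\partial D)$ with the grid marked at the centers of $Q_0$ and $Q_1$.
This gives the last statement.
\end{proof}

\begin{lemma}
\label{lem:disk_stabilizer}
We have $\G_E=\langle\,\alpha\mid\alpha^2=1\,\rangle\oplus\langle\,\beta,\gamma\mid\gamma^2=1\,\rangle$.
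Here, for a suitable core circle $k$ through $u$ and $v$, the element $\beta$ induces the half twist of $A$ about $k_X$, and $\gamma$ induces the rotation of $A$ through $\pi$ exchanging $k_X$ and $k_Y$.
\end{lemma}

\begin{proof}
Regard $\Sigma-(\partial E\cup\lambda)$ as a sphere with four punctures, namely $u$, $v$ and the two ends of $A$.
Let $M$ be the group of its mapping classes that preserve the set $\{u,v\}$.
By Lemma \ref{lem:unique}, $\G_E$ preserves $\lambda$, so cutting gives a homomorphism $\G_E\to M$.
We claim that it is bijective.

An element of the kernel is a product $\tau_{\partial E}^r\tau_\lambda^s$ of Dehn twists \cite[Section 3.6]{FM}.
Since $\tau_\lambda$ extends over $W$, so does $\tau_{\partial E}^r$.
The boundary of a dual disk has algebraic intersection number $\pm r$ with its image under $\tau_{\partial E}^r$, so $r=0$.
Likewise a meridian of $V_E$ has algebraic intersection number $\pm sp^2$ with its image under $\tau_\lambda^s$, so $s=0$.
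Conversely, each element of $M$ comes from a homeomorphism of $(T,\{u,v\})$ preserving $\lambda$.
After composition with a power of $\tau_\lambda$, this acts as $\pm1$ on $H_1(T)$, and Lemma \ref{lem:extension} applies.
This proves the claim.

The central involution $\alpha$ exchanges the ends of $A$.
Hence $M=\langle\alpha\rangle\oplus M_0$, where $M_0$ is the subgroup fixing both ends.
Model the sphere on $(\mathbb R^2/\Z^2)/\{\pm1\}$, punctured at the half-integer points, with the ends of $A$ at $(0,0)$ and $(\frac12,0)$.
The mapping classes fixing $(0,0)$ form $\mathrm{PSL}_2(\Z)$ \cite[Section 2.2.5]{FM}.
So $M_0$ is the subgroup $\Gamma_0(2)/\{\pm1\}$ of matrices with even lower left entry.
This group is the free product $\Z*\Z/2$ on
\[
\beta=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\gamma=\begin{pmatrix}1&-1\\2&-1\end{pmatrix},
\]
the side pairings of its fundamental domain, the ideal triangle $0,1,\infty$.
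Take $k_X$ and $k_Y$ to be the arcs from $u$ to $v$ in the directions $(1,0)$ and $(1,2)$.
\end{proof}

Thus, on $\Sigma$, the element $\beta$ is a half twist about the boundary of $\Nbd(\partial E\cup\partial X)$, and $\gamma$ is an involution exchanging the dual disks $X$ and $Y$.

\begin{lemma}
\label{lem:block_stabilizer}
Let $\Delta$ be a block containing $E$.
Then $\G_\Delta$ acts faithfully on the rank two lattice $K=\ker(H_1(\Sigma)\to H_1(V))$.
\begin{enumerate}
\item If $p=2$, it acts as the symmetry group of a square, and $|\G_E\cap\G_\Delta|=4$.
\item If $p=3$, it acts as the symmetry group of a regular hexagon, and $|\G_E\cap\G_\Delta|=4$.
\item If $p\geq4$, then $\G_\Delta=\langle\alpha\rangle\oplus\langle\sigma\rangle$, where $\sigma$ is an involution exchanging the two disks of $\Delta$, and $\G_E\cap\G_\Delta=\langle\alpha\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
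Let $D\neq E$ be a disk of $\Delta$.
The isomorphism $\G_E\to M$ factors through the mapping class group of $(T,\{u,v\})$, so $\G_E$ embeds in that group.
By Lemma \ref{lem:extension}, the elements fixing $D$ correspond to the mapping classes that preserve both $\lambda$ and $\partial D$.
By the Alexander method \cite[Section 2.3]{FM}, these are the symmetries $z\mapsto\pm z+w$, $w\in\Z^2/\Lambda$, of the grid that preserve $\{Q_0,Q_1\}$.
The $2p$ maps $z\mapsto\pm z+w$ act on the indices of the squares by $j\mapsto\pm j+r$, $r\in\Z/p$.
Two of them preserve $\{0,1\}$ if $p\geq3$, and all four do if $p=2$.
By Lemma \ref{lem:extension}, $\G_\Delta$ is transitive on the ordered pairs in $\Delta$.
So its order is $8$, $12$ or $4$ according as $p=2$, $p=3$ or $p\geq4$, and $\G_E\cap\G_\Delta$ has order $4$, $4$ or $2$.

As $\partial D$ is good, $D$ and $E$ have a common dual disk $X$ as in Lemma \ref{lem:dual}.
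The classes $d=[\partial D]$ and $e=[\partial E]$ form a basis of $K$, and $\xi=[\partial X]$ and $[\lambda]$ form a basis of $K'=\ker(H_1(\Sigma)\to H_1(W))$.
With suitable orientations,
\begin{equation}
\label{eq:pairing}
d\cdot\xi=e\cdot\xi=1,\qquad d\cdot[\lambda]=p,\qquad e\cdot[\lambda]=0.
\end{equation}
This pairing of $K$ with $K'$ is nondegenerate.
So an element of $\G$ acting trivially on $K$ acts trivially on $K'$, and hence on $H_1(\Sigma;\mathbb Q)=(K\oplus K')\otimes\mathbb Q$.
A mapping class of finite order that acts trivially on homology is trivial \cite[Theorem 6.8]{FM}.
Thus $\G_\Delta$ acts faithfully on $K$.

The action permutes the classes, with both signs, of the boundaries of the disks in $\Delta$.
In suitable linear coordinates these are the vertices of a square if $p\neq3$.
They are the vertices of a regular hexagon if $p=3$, since the three boundaries cobound a pair of pants.
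Comparing orders proves (1) and (2).

Let $p\geq4$.
By \eqref{eq:pairing}, $d-e$ pairs with every element of $K'$ to a multiple of $p$, whereas $(d+e)\cdot\xi=2$.
A quarter turn of the square takes $d-e$ to $\pm(d+e)$, so it is not induced by an element of $\G$.
Hence an element $\sigma$ exchanging $D$ and $E$ acts as a reflection, which proves (3).
\end{proof}

\begin{theorem}[Cho \cite{C2}]
\label{thm:presentation}
For $p\geq2$, the genus-$2$ Goeritz group of $L(p,1)$ is
\begin{enumerate}
\item $\langle\,\beta,\rho,\gamma\mid\rho^4=\gamma^2=(\gamma\rho)^2=\rho^2\beta\rho^2\beta^{-1}=1\,\rangle$ if $p=2$,
\item $\langle\,\alpha\mid\alpha^2=1\,\rangle\oplus\langle\,\beta,\delta,\gamma\mid\delta^3=\gamma^2=(\gamma\delta)^2=1\,\rangle$ if $p=3$,
\item $\langle\,\alpha\mid\alpha^2=1\,\rangle\oplus\langle\,\beta,\gamma,\sigma\mid\gamma^2=\sigma^2=1\,\rangle$ if $p\geq4$.
\end{enumerate}
\end{theorem}

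\begin{proof}
The group $\G$ acts on the tree $\mathcal T$, preserving the two kinds of vertices.
It is transitive on edges by Lemma \ref{lem:extension}.
By \cite[I.4.1, Theorem 6]{Se}, for any block $\Delta$ containing $E$,
\[
\G=\G_E*_{\G_E\cap\G_\Delta}\G_\Delta .
\]
For $p\geq4$, Lemmas \ref{lem:disk_stabilizer} and \ref{lem:block_stabilizer} now give (3).

Let $p=2$ or $3$.
A finite subgroup of $\Z*\Z/2$ is conjugate into the factor $\Z/2$, so every subgroup of order $4$ in $\G_E$ is conjugate to $\langle\alpha,\gamma\rangle$.
After moving $\Delta$ by an element of $\G_E$, we therefore have $\G_E\cap\G_\Delta=\langle\alpha,\gamma\rangle$.
On $K$ the element $\alpha$ acts as $-1$, so the involution $\gamma\neq\alpha$ acts as a reflection.

If $p=2$, let $\rho\in\G_\Delta$ be a quarter turn of the square.
Then
\[
\G_\Delta=\langle\,\rho,\gamma\mid\rho^4=\gamma^2=(\gamma\rho)^2=1\,\rangle,\qquad\alpha=\rho^2.
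\]
If $p=3$, let $\delta\in\G_\Delta$ be a rotation of the hexagon of order three.
Then
\[
\G_\Delta=\langle\,\alpha\mid\alpha^2=1\,\rangle\oplus\langle\,\delta,\gamma\mid\delta^3=\gamma^2=(\gamma\delta)^2=1\,\rangle.
\]
In both cases, amalgamating with $\G_E$ over $\langle\alpha,\gamma\rangle$ adds the generator $\beta$ and the single relation $\alpha\beta=\beta\alpha$.
This gives (1) and (2).
\end{proof}

\end{document}
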